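\documentclass[1p]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\begin{frontmatter}
\title{The exact range of transversal splitting in the Lerman--Umanski\u{\i} system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all perturbation parameters $\eps$ for which the two dimensional stable and unstable manifolds of the Lerman--Umanski\u{\i} system intersect transversally inside the level set of a first integral. There is a threshold $\eps_*$ such that homoclinic orbits exist if and only if $\eps\le\eps_*$, and transversal ones exist if and only if $\eps<\eps_*$ and $\eps\neq0$. Capi\'nski and Zgliczy\'nski treated the range $0<\eps\le10^{-7}$ with computer assistance. For their coefficients we obtain $1.51<\eps_*<1.57$. The proofs use neither a computer nor a smallness assumption. The main tool is a count of complex homoclinic solutions of a periodically forced planar system, which gives transversality for every amplitude and every frequency of the forcing.
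\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper continues the study of a problem from \cite{CZ2}. There, building on \cite{CZ1}, Capi\'nski and Zgliczy\'nski proposed a computer assisted method for proving that multidimensional separatrices split over an explicit interval of parameters. They applied it to the following system, which goes back to Lerman and Umanski\u{\i} \cite{LU,Wig}:
\begin{equation}\label{eq:LU}
\begin{aligned}
\dot u&=\phantom{-}\lambda u+Bu-2\sqrt2\,\lambda|v|^2v,\\
\dot v&=-\lambda v+Bv+2\sqrt2\,\lambda|u|^2u,
\end{aligned}
\qquad B=\begin{pmatrix}0&\eps-\omega\\ \omega&0\end{pmatrix}.
\end{equation}
Here $u=(x_1,x_2)$, $v=(x_3,x_4)$ and $\lambda,\omega>0$. The stable and unstable manifolds of the origin coincide when $\eps=0$. The theorem in \cite[Section 6]{CZ2} asserts that for $\lambda=\omega=1$ and $\eps\in(0,10^{-7}]$ they meet transversally at distance at most $10^{-5}$ from $p_0=(2^{-1/4},0,2^{-1/4},0)$. The authors add that their computation can be carried to larger $\eps$. We know of no later work which gives a larger range.

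The word `transversally' needs care. In \cite{CZ2} it refers to $\R^4$, where transversality is impossible, because both tangent planes contain the vector field. The most one can ask is that they share no other direction. This is the same as transversality inside the level set $\{x_2x_3=x_1x_4\}$ of a first integral, and we use the word in this sense (see Remark \ref{rem:transv}).

We find the whole range of parameters, for all $\lambda,\omega>0$. In Theorem \ref{th:main} we show that there is an $\eps_*$ such that the manifolds have a transversal intersection exactly when
\[
\eps\in(-\infty,0)\cup(0,\eps_*).
\]
At $\eps_*$ they are tangent, and beyond it there are no homoclinic orbits. For $\lambda=\omega=1$ we prove that $1.51<\eps_*<1.57$. In Theorem \ref{th:p0} we also locate a transversal intersection on the ray through $p_0$ for every nonzero $\eps<1$. For $\eps\in(0,1)$ it lies within $0.3\,\eps$ of $p_0$.

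The existing approaches do not reach such a range. The Melnikov method \cite{M,LU,Wig} needs small $\eps$, and a computation as in \cite{CZ1,CZ2} covers a bounded interval. The limit $\eps\to-\infty$ corresponds to a rapid forcing of order one, where the splitting is expected to be exponentially small. The theory of such splitting \cite{Laz,BFGS} is asymptotic in the frequency. Variational methods \cite{CES,Sere} produce homoclinic orbits without smallness assumptions, but do not show that they are transversal. Our approach is to count real and complex homoclinic solutions together, with multiplicities, in a class which we prove to be compact. The count is invariant under a homotopy of the forcing, and the Melnikov integral shows that it equals one. The solution of least action belongs to the class, and so it must be simple.

Several ingredients are borrowed. The idea that complex singularities govern the splitting comes from \cite{Laz}. The Lotka--Volterra variables of section \ref{sec:prelim} are those used for Emden--Fowler equations in \cite{BG}. The treatment of the threshold follows the scheme for convex eigenvalue problems from \cite{CR}. Unlike the method of \cite{CZ2}, our arguments depend on the structure of (\ref{eq:LU}). They give no explicit lower bound on the splitting angle, and in general no closed formula for $\eps_*$.

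We proceed in the following order. Section \ref{sec:prelim} introduces a planar system with a time dependent coefficient. Sections \ref{sec:periodic} and \ref{sec:monotone} contain the abstract results, for periodic and for growing coefficients, respectively. In section \ref{sec:verif} we reduce (\ref{eq:LU}) to the planar system and check the assumptions of these results. The theorems about (\ref{eq:LU}) are stated and proved in section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

A prime on a function of the time $s$ denotes $d/ds$. Time is always real, but solutions may be complex. For a positive $C^2$ function $\rho$ we consider
\begin{equation}\label{eq:planar}
\alpha'=\tfrac14\alpha-\rho(s)\beta^3,\qquad \beta'=-\tfrac14\beta+\rho(s)\alpha^3 .
\end{equation}
A solution $\Gamma=(\alpha,\beta)$ is \emph{positive} if $\alpha,\beta>0$. A \emph{variation} is a solution $(\delta\alpha,\delta\beta)$ of the linearised equation, and $\delta F$ is the induced variation of a function $F$ of $(\alpha,\beta)$. We put
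\[
P=\alpha\beta,\qquad R=\alpha^4+\beta^4,\qquad H=P/\rho-R,
\]
and, where $P\ne0$,
\[
Q=1/P,\quad \ph=2\log(\beta/\alpha),\quad X=\alpha^3/\beta=Pe^{-\ph},\quad Y=\beta^3/\alpha=Pe^{\ph}.
\]

\subsection{Identities for the planar system}

We have $R=2P^2\cosh\ph$ and $P'=\rho R'=\rho(\alpha^4-\beta^4)$. Direct differentiation gives
\begin{align}
H'&=(1/\rho)'P, & (\rho H)'&=-\rho'R,\label{eq:energy}\\
(\log\alpha)'&=\tfrac14-\rho Y, & (\log\beta)'&=-\tfrac14+\rho X,\label{eq:logs}\\
X'&=X(1-\rho X-3\rho Y), & Y'&=Y(-1+3\rho X+\rho Y),\label{eq:LV}\\
\ph'&=-1+4\rho P\cosh\ph, & Q'&=2\rho\sinh\ph.\label{eq:phiQ}
\end{align}
For positive solutions we also use $z=P/(\rho R)$ and $\gamma=\rho'/\rho$, for which
\begin{equation}\label{eq:phiz}
\ph'=\frac2z-1,\qquad z'=(z-1)\tanh\ph-\gamma z,\qquad \rho^2R=\frac1{2z^2\cosh\ph}.
\end{equation}
The slope $N=\delta Q/(Q\,\delta\ph)$ of a real variation along a positive solution satisfies
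\begin{equation}\label{eq:ric}
N'=\rho X(1+N)(1+2N)+\rho Y(1-N)(1-2N).
\end{equation}
Note that $N'>0$ when $N=\pm1$, and that
\begin{equation}\label{eq:dXY}
\delta X=-(1+N)X\,\delta\ph,\qquad \delta Y=(1-N)Y\,\delta\ph .
\end{equation}

If $\rho$ is even, then the \emph{reflection} $(\alpha,\beta)(s)\mapsto(\beta,\alpha)(-s)$ maps solutions to solutions. It preserves $z$ and changes the signs of $\ph$ and $N$. A positive solution with $\ph(0)=0$ is fixed by the reflection, and we call it \emph{symmetric}.

\subsection{Properties of the local invariant manifolds}

Let $\rho$ have period $\tau$, and consider (\ref{eq:planar}) with the coefficient
\[
\rho_m=1-m+m\rho,\qquad m\in[0,1].
\]
A \emph{homoclinic} is a nonzero solution on $\R$ which tends to zero as $s\to\pm\infty$. A \emph{shift} is a translation of time by a multiple of $\tau$. Along a homoclinic, the variations which decay at $+\infty$ (\emph{stable}) form a line, and so do those which decay at $-\infty$ (\emph{unstable}). The homoclinic is \emph{transversal} if these lines differ.

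The following properties hold for a small $d>0$ which does not depend on $m$. Their counterparts for the unstable manifold are obtained by exchanging $\alpha$ with $\beta$ and reversing time.

\textbf{Graph property:} A solution stays in $\Delta=\{|\alpha|,|\beta|\le d\}$ for all later times if and only if it lies on the graph
\[
\alpha=w^s(s,\beta,m)=\beta^3\left(w_0(s)+O(\beta^8)\right),\qquad |\beta|\le d,
\]
where $w_0(s)=\int_s^\infty e^{s-r}\rho_m(r)\,dr>0$. The function $w^s$ is holomorphic in $\beta$, real for real $\beta$, periodic in $s$ and continuous in $m$. On the graph $-\frac12\le(\log|\beta|)'\le-\frac18$.

This is the stable manifold theorem. The symmetry $(\alpha,\beta)\mapsto(c^3\alpha,c\beta)$, where $c^8=1$, shows that $w^s/\beta^3$ is a holomorphic function of $\beta^8$.

\textbf{Sign property:} On the graph $\im Y$ is a negative multiple of $\im X$. Along a solution on the graph their signs do not change.

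Indeed, on the graph $Y=Y_0(s)+Y_1(s)X+O(X^2)$ is a real holomorphic function of $X$, with $Y_0=1/w_0$. By (\ref{eq:LV}),
\[
Y_0'=Y_0(\rho_mY_0-1),\qquad Y_1'=(5\rho_mY_0-2)Y_1+3\rho_mY_0 .
\]
So $\rho_mY_0$ has mean $1$, and the periodic solution $Y_1$ is negative. This gives the first claim. The second holds because a solution of (\ref{eq:LV}) which is real once is always real.

\textbf{Limit property:} Along a positive homoclinic let $N^s$ and $N^u$ be the slopes of the stable and unstable variations. As $s\to+\infty$, $N^s$ tends to $1$ from below, and every other solution of (\ref{eq:ric}) tends to $\frac12$. As $s\to-\infty$, $N^u$ tends to $-1$ from above, and every other solution tends to $-\frac12$.

Indeed, for the stable variation $\delta\alpha/\alpha=(3+O(\beta^8))\delta\beta/\beta$, and $\delta X\,\delta Y<0$ for large $s$. By (\ref{eq:logs}), $\delta\beta/\beta$ and hence $\delta\ph$ stay bounded as $s\to+\infty$. For any other variation both $\delta\beta/\delta\alpha$ and $\alpha/\beta$ tend to zero, which gives the limit $\frac12$.

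\subsection{An index for zeros of holomorphic functions}

Let $f\not\equiv0$ be holomorphic near a closed disc with real diameter $[\sigma_1,\sigma_2]$, and real on this diameter. For a non-real zero of order $k$ we put $\ind=k$. For a real zero of order $k$ we put
\[
\ind=\begin{cases}(k+1)/2&\text{if $f$ changes sign from $-$ to $+$,}\\
(k-1)/2&\text{if $f$ changes sign from $+$ to $-$,}\\
k/2&\text{if $k$ is even.}\end{cases}
\]
Real zeros with $f'<0$ have index $0$, and all other zeros have index at least $1$. If $f$ has $n$ zeros in the disc, counted with multiplicity, and none on its boundary, then
\begin{equation}\label{eq:index}
\sum_{f(\sigma)=0,\ \im\sigma\ge0}\ind(\sigma)=\frac n2+\frac{\sgn f(\sigma_2)-\sgn f(\sigma_1)}4 .
\end{equation}
By Rouch\'e's theorem this sum does not change under small real perturbations of $f$.

\section{Transversal homoclinics under periodic perturbation}\label{sec:periodic}

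The aim of this section is the following result, in which neither the size nor the period of the forcing is restricted.

\begin{theorem}\label{th:periodic}
Let $\rho$ be a positive $\tau$-periodic $C^2$ function with exactly two critical points per period, both non degenerate. Up to shifts, (\ref{eq:planar}) has exactly one positive homoclinic along which (\ref{eq:ric}) has a solution that is finite on $\R$. This homoclinic is transversal.
\end{theorem}

We fix such a $\rho$ and introduce two sets of homoclinics for the coefficient $\rho_m$.
\begin{itemize}
\item $\cS_m$ consists of the positive homoclinics along which (\ref{eq:ric}) has a solution finite on $\R$. Equivalently, some variation has $\delta\ph>0$ on $\R$.
\item $\cC_m$ consists of the complex homoclinics such that, for all $s$, we have $P\ne0$ and the principal arguments $a=\arg\alpha$, $b=\arg\beta$ satisfy
\[
p:=b-3a\in(0,\pi),\qquad q:=3b-a\in(0,\pi).
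\]
\end{itemize}
In the second case $\arg X=-p$ and $\arg Y=q$. We put $\cK_m=\cS_m\cup\cC_m$. On $\cK_m$ we write
\[
\vartheta=\im\ph=\frac{p+q}2,\qquad \chi=\arg Q=\frac{p-q}2\in\left(-\frac\pi2,\frac\pi2\right),
\]
with $p=q=0$ on $\cS_m$.

\begin{lemma}\label{lem:cone}
Along a positive homoclinic $\Gamma$, any solution of (\ref{eq:ric}) which is finite on $\R$ takes values in $(-1,1)$. Moreover, $\Gamma\in\cS_m$ if and only if
\begin{equation}\label{eq:cone}
|N^u|<1\text{ on }(-\infty,0],\qquad |N^s|<1\text{ on }[0,\infty),\qquad N^u(0)\le N^s(0).
\end{equation}
In that case $|N^u|<1$ and $|N^s|<1$ on $\R$.
\end{lemma}

\begin{proof}
By the limit property, a finite solution $N$ lies in $(-1,1)$ for large $|s|$. It can cross $\pm1$ only upwards, so it lies there for all $s$. We also have $N^u\le N$ near $-\infty$ and $N\le N^s$ near $+\infty$. Solutions of (\ref{eq:ric}) do not cross, so $-1<N^u\le N\le N^s<1$ on $\R$. Conversely, (\ref{eq:cone}) gives $-1<N^u\le N^s$ on $[0,\infty)$, so $N^u$ is finite on $\R$.
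\end{proof}

\subsection{A priori bounds}

Our estimates all come from the following monotonicity formula.

\begin{lemma}\label{lem:mono}
Let $\Gamma\in\cK_m$. If $\Gamma\in\cS_m$, let $N$ be a finite solution of (\ref{eq:ric}). If $\Gamma\in\cC_m$, let $N=\sin\chi/\sin\vartheta$. Then $n=N|Q|$ satisfies
\begin{equation}\label{eq:mono}
|n|<|Q|,\qquad n'\ge\rho_m\cosh(\re\ph)\ge\max\left(\rho_m,\tfrac12|Q'|\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\rho_m|X|$, $y=\rho_m|Y|$, $c_1=\cos\chi$ and $c_2=N\cos\vartheta$. Suppose first that $\Gamma\in\cC_m$. Then $|N|<1$, because $\sin^2\vartheta-\sin^2\chi=\sin p\sin q>0$. By (\ref{eq:logs}) we have $a'=-y\sin q$ and $b'=-x\sin p$, so
\[
\chi'=x\sin p+y\sin q,\qquad \vartheta'=2(y\sin q-x\sin p).
\]
Since $\sin p=(c_1+c_2)\sin\vartheta$ and $\sin q=(c_1-c_2)\sin\vartheta$, we obtain
\begin{equation}\label{eq:Ncomplex}
N'=x(c_1+c_2)(c_1+2c_2)+y(c_1-c_2)(c_1-2c_2).
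\end{equation}
Furthermore $(\log|Q|)'=y\cos q-x\cos p$, and
\[
N\cos p=c_1c_2-1+c_1^2,\qquad N\cos q=c_1c_2+1-c_1^2 .
\]
For $\Gamma\in\cS_m$ we have $c_1=1$ and $c_2=N$. Then (\ref{eq:Ncomplex}) is (\ref{eq:ric}), and the last three identities remain true. In both cases
\[
\frac{n'}{|Q|}=x(1+2c_1c_2+2c_2^2)+y(1-2c_1c_2+2c_2^2)\ge\left(1-\frac{c_1^2}2\right)(x+y)\ge\frac{x+y}2 .
\]
Finally, $(x+y)|Q|=2\rho_m\cosh(\re\ph)\ge2\rho_m|\sinh\ph|=|Q'|$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $m_j\in(0,1]$ converge to $m\in[0,1]$, and let $\Gamma_j\in\cK_{m_j}$. After shifts, a subsequence of $\Gamma_j$ converges uniformly on $\R$ to an element of $\cK_m$.
\end{lemma}

\begin{proof}
We write $\rho_j=\rho_{m_j}$ and pass to subsequences without comment. The constants $C$ do not depend on $j$.

\emph{Step 1: localisation in time.} A homoclinic cannot stay in $\Delta$, since the two local manifolds meet only at zero. Let $s_j^-$ and $s_j^+$ be the first and the last time at which $\Gamma_j\in\partial\Delta$. The graph property gives $|Q_j(s_j^\pm)|\le C$. By (\ref{eq:mono}), the function $n_j$ has a unique zero $s_j$, and
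\begin{equation}\label{eq:bounds}
|s_j^\pm-s_j|\le C,\qquad |Q_j|\le C\ \text{ on }[s_j^-,s_j^+],\qquad |P_j(s)|\le\frac C{|s-s_j|}.
\end{equation}
After shifts, $s_j\to\bar s\in[0,\tau]$. By the graph property, the $\Gamma_j$ decay exponentially outside a fixed interval, uniformly in $j$. The $Q_j$ are uniformly bounded on compact sets.

If $s$ lies between $s_j$ and $r$, then (\ref{eq:mono}) gives
\[
|Q_j(s)|\le|Q_j(r)|+2|n_j(r)-n_j(s)|\le3|Q_j(r)|,
\]
that is, $|P_j(r)|\le3|P_j(s)|$. We integrate the first identity of (\ref{eq:energy}) from $s$ to infinity, in the direction away from $s_j$. This gives $|H_j(s)|\le C(1+|P_j(s)|)$, and hence
\begin{equation}\label{eq:Rbound}
|R_j|\le C(1+|P_j|)\quad\text{on }\R.
\end{equation}
The numbers $\alpha^4,\beta^4$ have sum $R$ and product $P^4$. So $\Gamma_j$ is bounded wherever $P_j$ is.

\emph{Step 2: the shape of a blow-up.} Suppose that $\sup|P_j|\to\infty$. Then $Q_j(s_j)\to0$. By (\ref{eq:bounds}), the $\Gamma_j$ converge locally uniformly on $\R\setminus\{\bar s\}$ to a solution with $P\ne0$.

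By (\ref{eq:Rbound}), $\cosh\ph_j=\frac12R_jQ_j^2=O(|Q_j|)$ while $|Q_j|\le1$. Also $(Q_j')^2=4\rho_j^2(\cosh^2\ph_j-1)$. Hence on a short fixed interval $I=[\bar s-r_0,\bar s+r_0]$ we have, for large $j$,
\begin{equation}\label{eq:Qprime}
|Q_j|\le|Q_j(s_j)|+C|s-s_j|,\qquad Q_j'=\pm2i\rho_j+O(|Q_j|^2),
\end{equation}
with a fixed sign. The limit therefore satisfies $Q(s)\sim\pm2i\rho_m(\bar s)(s-\bar s)$ as $s\to\bar s$.

Each $\chi_j$ is nondecreasing, by the formula for $\chi'$ above, and has values in $(-\frac\pi2,\frac\pi2)$. It follows that the sign in (\ref{eq:Qprime}) is $+$, and that the limit has $\chi=\frac\pi2\sgn(s-\bar s)$ for all $s\ne\bar s$. Thus $(p,q)=(0,\pi)$ for $s<\bar s$ and $(p,q)=(\pi,0)$ for $s>\bar s$. Consequently
\begin{equation}\label{eq:limitP}
P=-i\sgn(s-\bar s)|P|,\qquad P'=\rho_m(X-Y)P=i\rho_m(|X|+|Y|)|P| .
\end{equation}
By (\ref{eq:Qprime}) we also have $2i\rho_jP_j=(\log Q_j)'+O(|Q_j|)$ on $I$. So $\int_I\rho_jP_j\,ds$ converges to a number $A$ with $\re A=\frac\pi2+O(r_0^2)$. We take $r_0$ so small that $\re A>0$.

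\emph{Step 3: a blow-up is impossible.} Put $g_j=\rho'/\rho_j^3$ and $g=\rho'/\rho_m^3$. Integrating $H_j'$ over $\R$ and dividing by $-m_j$, we get
\[
0=\int_\R g_j\rho_jP_j\,ds=\int_\R\left(g_j-g_j(s_j)\mathbf 1_I\right)\rho_jP_j\,ds+g_j(s_j)\int_I\rho_jP_j\,ds .
\]
The $g_j$ are uniformly Lipschitz. By (\ref{eq:bounds}) and dominated convergence,
\[
\int_\R\left(g-g(\bar s)\mathbf 1_I\right)\rho_mP\,ds+g(\bar s)A=0 .
\]
The integral is purely imaginary by (\ref{eq:limitP}). Taking real parts we find that $\rho'(\bar s)=0$. By our assumption on $\rho$, the point $\bar s$ is then a global extremum. So the function
\[
h(s)=\frac{\rho(s)-\rho(\bar s)}{\rho_m(s)\rho_m(\bar s)}
\]
does not change sign. It is $O((s-\bar s)^2)$ and satisfies $h'=g\rho_m$. Integration by parts and (\ref{eq:limitP}) give
\[
0=\int_\R h'P\,ds=-i\int_\R h\,\rho_m(|X|+|Y|)|P|\,ds\neq0,
\]
a contradiction.

\emph{Step 4: the limit belongs to $\cK_m$.} We now know that the $\Gamma_j$ are uniformly bounded. They converge uniformly to a homoclinic $\Gamma$ with $P\ne0$ and $p,q\in[0,\pi]$. In particular $\im X\le0\le\im Y$.

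Suppose that $\Gamma\notin\cC_m$, so that $\im X$ or $\im Y$ vanishes at some time. Its derivative vanishes there too. By (\ref{eq:LV}) this derivative is $-3\rho_mX\im Y$ or $3\rho_mY\im X$, respectively. Hence $X$ and $Y$ are both real at that time, and so for all times. By the graph property $X>0$ near $-\infty$ and $Y>0$ near $+\infty$. Thus $p\equiv q\equiv0$, and $\Gamma$ is positive. By (\ref{eq:Ncomplex}) and the Arzel\`a--Ascoli theorem, the $N_j$ converge locally uniformly to a solution of (\ref{eq:ric}) with $|N|\le1$. So $\Gamma\in\cS_m$.
\end{proof}

\subsection{The splitting function}

Let $\Gamma\in\cK_m$. Choose $L$ such that $\Gamma(s)$ is in the interior of $\Delta$ for $|s|\ge L$. We transport small pieces of the local manifolds around $\Gamma(\mp L)$ to the time $s=0$. For each $\tilde m$ near $m$ this gives two holomorphic curves near $\Gamma(0)$. We write them as graphs over a common coordinate $\sigma$, which ranges over a small disc $U$ centred at the coordinate $\sigma_0$ of $\Gamma(0)$. Let $f(\sigma,\tilde m)$ be the difference of the graphs. Its zeros correspond to the homoclinics which are uniformly close to $\Gamma$, and its simple zeros to the transversal ones. The order of a zero does not depend on the coordinates.

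If $\Gamma\in\cS_m$, then by Lemma \ref{lem:cone} both curves are graphs $P=P^u(\sigma)$ and $P=P^s(\sigma)$ over $\sigma=\ph(0)$. In this case we always take $f=P^u-P^s$, which is real for real $\sigma$.

\begin{lemma}\label{lem:local}
Let $U$ be small and let $\tilde m$ be close to $m$. If $\Gamma\in\cC_m$, then every zero of $f(\cdot,\tilde m)$ in $U$ gives an element of $\cC_{\tilde m}$. If $\Gamma\in\cS_m$, then a zero $\sigma$ gives an element of $\cK_{\tilde m}$ if and only if either $\im\sigma>0$, or $\sigma$ is real and $\partial_\sigma f(\sigma,\tilde m)\ge0$.
\end{lemma}

\begin{proof}
By the sign property, the conditions $p,q\in(0,\pi)$ need to be checked only on $[-L,L]$. There they are open, which proves the first claim.

Let $\Gamma\in\cS_m$. Consider the unstable solutions on $[-L,0]$ and the stable solutions on $[0,L]$, parameterised by $\sigma$. Along them $\log X$ and $\log Y$ are real holomorphic functions of $\sigma$. By (\ref{eq:dXY}) and Lemma \ref{lem:cone}, their derivatives at $(\sigma_0,m)$ are negative and positive, respectively, uniformly in $s$. Hence $p$ and $q$ are small and have the sign of $\im\sigma$. This settles the non-real zeros. At a real zero the first two conditions of (\ref{eq:cone}) hold by continuity. The third is $\partial_\sigma f\ge0$, because $\partial_\sigma f=P(0)(N^s(0)-N^u(0))$.
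\end{proof}

\begin{lemma}\label{lem:split}
If $m\in(0,1]$ and $\Gamma\in\cK_m$, then $f(\cdot,m)\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose that the set $\mathcal N$ of those $\Gamma\in\cK_m$ for which $f(\cdot,m)\equiv0$ is not empty. It is invariant under shifts and, by the identity theorem, closed under uniform limits. By Lemma \ref{lem:compact}, the supremum of $|\alpha(s)|$ over $\Gamma\in\mathcal N$ and $s\in\R$ is attained at some pair $(\Gamma,s_1)$.

By Lemma \ref{lem:local}, each nearby homoclinic $\Gamma_\sigma$ or its complex conjugate belongs to $\mathcal N$. The maximum principle shows that $\alpha_\sigma(s_1)$ does not depend on $\sigma$. So $s_1$ maximises every $|\alpha_\sigma|$, and (\ref{eq:logs}) gives $\re Y_\sigma(s_1)=1/(4\rho_m(s_1))$. Then $Y_\sigma(s_1)$ and $\beta_\sigma(s_1)$ do not depend on $\sigma$ either. This is absurd, since the $\Gamma_\sigma$ are distinct solutions.
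\end{proof}

For $m\in(0,1]$ and $\Gamma\in\cK_m$ we can now define $\ind\Gamma$. It is the order of the zero $\sigma_0$ of $f$ if $\Gamma\in\cC_m$, and the index of this real zero if $\Gamma\in\cS_m$. In both cases $\ind\Gamma\ge1$. The index is invariant under shifts. Indeed, for $\Gamma\in\cS_m$ the two curves are graphs over $\ph$ at every time $s$, and the leading Taylor coefficient of their difference is continuous in $s$ and never zero.

\subsection{Counting the homoclinics}

\begin{lemma}\label{lem:melnikov}
The function
\[
M(\sigma)=\int_\R\rho'(s)\sech(s+\sigma)\,ds
\]
has exactly two zeros per period in the strip $|\im\sigma|<\frac\pi2$, and they are real and simple. Let $\sigma_*$ be the one with $\frac{dM}{d\sigma}>0$. For small $m>0$ the set $\cK_m$ consists, up to shifts, of one homoclinic, which has index $1$. As $m\to0$ it converges to the solution with $\ph=s+\sigma_*$ and $P=\frac12\sech\ph$.
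\end{lemma}

\begin{proof}
For real $x$ and $0<y<\frac\pi2$ we have
\[
\re M(x+iy)=\int_\R\rho'(s-x)\frac{\cosh s\cos y}{\sinh^2s+\cos^2y}\,ds .
\]
The kernel is positive, has integral $\pi$, and concentrates at zero as $y\to\frac\pi2$. So $\re M(x+iy)\to\pi\rho'(-x)$ in $C^1$. Take $y$ close to $\frac\pi2$ and such that $M\ne0$ on $\R+iy$. The closed curve $M(x+iy)$, $x\in\R/\tau\mathbb Z$, meets the imaginary axis exactly twice, so it winds around zero at most once. The same holds for the conjugate curve $M(x-iy)$. By the argument principle $M$ has at most two zeros per period, counted with multiplicity. On $\R$ it is real with mean zero, so it has at least two distinct zeros there. This proves the first claim.

For $m=0$ a homoclinic has $H=0$. Hence every element of $\cK_0$ has $P=\frac12\sech\ph$ and $\ph=s+\sigma$, where $0\le\im\sigma<\frac\pi2$ because $\re P>0$. Near such a solution we may take $f=P^u-P^s$. Integrating (\ref{eq:energy}) along the unstable solution for $s<0$ and along the stable one for $s>0$, we get
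\[
f(\sigma,m)\left(\frac1{\rho_m(0)}-2(P^u+P^s)\cosh\sigma\right)=-m\int_\R\frac{\rho'}{\rho_m^2}P\,ds .
\]
The bracket tends to $-1$ as $m\to0$, so $f/m\to M/2$ locally uniformly. By Lemma \ref{lem:compact}, for small $m$ every element of $\cK_m$ corresponds to a zero of $f$ close to a zero of $M$. By Hurwitz's theorem there is exactly one zero of $f$ near each zero of $M$, and it is real and simple. The real solutions with $m=0$ lie in $\cS_0$, with $N=\tanh\ph$. So Lemma \ref{lem:local} applies and selects the zero near $\sigma_*$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $m\in(0,1]$ the set $\cK_m$ consists, up to shifts, of one homoclinic, which has index $1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:split}, $\cK_m$ is finite up to shifts. Let $\Gamma_1,\dots,\Gamma_l$ be representatives, and put $\iota(m)=\sum_i\ind\Gamma_i$. Choose small discs $U_i$ whose closures contain no other zeros of the splitting functions $f_i(\cdot,m)$.

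Let $\tilde m$ be close to $m$. By Lemma \ref{lem:compact}, every element of $\cK_{\tilde m}$ is a shift of a homoclinic given by a zero of some $f_i(\cdot,\tilde m)$ in $U_i$. Different zeros give homoclinics which are not shifts of each other, since the shifts of the $\Gamma_i$ are uniformly separated. Lemma \ref{lem:local} says which zeros contribute. Applying Rouch\'e's theorem when $\Gamma_i\in\cC_m$, and (\ref{eq:index}) when $\Gamma_i\in\cS_m$, we obtain $\iota(\tilde m)=\iota(m)$. So $\iota$ is constant on $(0,1]$, and it equals $1$ by Lemma \ref{lem:melnikov}.
\end{proof}

A homoclinic of index $1$ could still be non-real or degenerate. We rule this out by a variational argument.

\begin{lemma}\label{lem:min}
For every $m\in(0,1]$ there is a $\Gamma\in\cS_m$ at which $f$ changes sign from $-$ to $+$.
\end{lemma}

\begin{proof}
The equations (\ref{eq:phiQ}) are the Euler--Lagrange equations, with momentum $P$, of
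\[
\mathcal A=\int_\R\frac{(\ph'+1)^2}{8\rho_m\cosh\ph}\,ds=\int_\R\frac{(\xi'+V(\xi))^2}{8\rho_m}\,ds .
\]
Here $\xi=\int_0^\ph(\cosh r)^{-1/2}dr$ ranges over a bounded interval $(-\ell,\ell)$, and $V(\xi)=(\cosh\ph)^{-1/2}$. Since $V_{\xi\xi}=-V^3/2$, the function $V$ extends smoothly to $\R$, with $V(\pm\ell)=0$. Let $\mathcal A_0$ be the infimum of $\mathcal A$ over $\xi\in H^1_{\rm loc}(\R)$ with $\xi(\pm\infty)=\pm\ell$.

Take a minimising sequence $\xi_j$. Truncation at $\pm\ell$ does not increase $\mathcal A$, so we may assume that $|\xi_j|\le\ell$. After shifts, the last zero of $\xi_j$ lies in $[0,\tau]$. A subsequence converges weakly in $H^1_{\rm loc}$ to some $\xi$ with $\mathcal A(\xi)\le\mathcal A_0$ and $\xi\ge0$ on $[\tau,\infty)$. The integrals of $\xi'V(\xi)$ over intervals are bounded, so $\xi'$ and $V(\xi)$ are in $L^2(\R)$. Hence $V(\xi)\to0$ at both ends. Thus $\xi(+\infty)=\ell$ and $\xi(-\infty)=\pm\ell$.

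Suppose that $\xi(-\infty)=\ell$. For any $r>0$ there is an $S<0$ such that $\xi_j(S)>\ell-r$ for large $j$. Joining $\xi_j(S)$ to $\ell$ linearly in unit time costs $O(r^2)$. So the action of $\xi_j$ on $(-\infty,S]$ is at least $\mathcal A_0-O(r^2)$. Since $(\xi'+V)^2\ge4V\xi'$, its action after its last zero is at least $\int_0^\ell V\,d\xi/(2\max\rho_m)$. For small $r$ this contradicts $\mathcal A(\xi_j)\to\mathcal A_0$. Therefore $\xi$ is a minimiser.

The minimiser is a classical solution of the Euler--Lagrange equation. It cannot touch the constant solutions $\pm\ell$, so $\ph$ is finite. Its momentum satisfies $P'=-2\rho_mP^2\sinh\ph$ and is positive where $\ph'>0$, hence everywhere. We obtain a positive solution $\Gamma$ of (\ref{eq:planar}) with $\int\rho_mR\,ds=\mathcal A_0$. As $|R'|\le R$, it is a homoclinic.

By Jacobi's necessary condition, $\delta\ph$ has at most one zero for each nontrivial variation. Take the variations with $\delta\ph(-j)=0$ and $\delta\ph>0$ on $(-j,\infty)$, normalised to unit length at $s=0$. A limit of them is nontrivial and has $\delta\ph\ge0$, hence $\delta\ph>0$, on $\R$. Thus $\Gamma\in\cS_m$.

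Finally, for real $\sigma$ near $\sigma_0$ we glue the unstable and the stable solution with $\ph(0)=\sigma$. By the first variation formula, the action of this curve has $\sigma$-derivative $P^u-P^s=f$. The boundary terms $P\,\delta\ph$ at infinity vanish, because $\delta\ph$ is bounded. The action has a minimum at $\sigma_0$, and $f\not\equiv0$ is analytic. So $f$ changes sign from $-$ to $+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:periodic}]
Let $m\in(0,1]$. By Lemma \ref{lem:count}, the homoclinic from Lemma \ref{lem:min} is the only element of $\cK_m$ up to shifts. If $k$ is the order of the zero of $f$, then $(k+1)/2=1$. So the zero is simple. The case $m=1$ is the theorem.
\end{proof}

For a harmonic forcing we can also say where this homoclinic is.

\begin{lemma}\label{lem:centre}
If $\rho=a_0+a_1\cos(2\pi s/\tau)$ with $a_0>a_1>0$, then a shift of the homoclinic from Theorem \ref{th:periodic} is symmetric.
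\end{lemma}

\begin{proof}
The reflection preserves $\cS_m$. By uniqueness, the element of $\cS_m$ has a centre of symmetry in $\tau\mathbb Z$ or in $\frac\tau2+\tau\mathbb Z$. The centre is unique, being the midpoint of the first and last time at which the solution is in $\partial\Delta$. By Lemma \ref{lem:compact}, each alternative holds on a closed subset of $(0,1]$. So one of them holds for all $m$. In our case $M$ is a positive multiple of $\sin(2\pi\sigma/\tau)$, because the Fourier transform of $\sech$ is positive. Hence $\sigma_*=0$, and by Lemma \ref{lem:melnikov} the first alternative holds for small $m$.
\end{proof}

\section{Threshold type results}\label{sec:monotone}

We now turn to coefficients $\rho$ which are even and grow exponentially. In this section $s\ge0$, and $\gamma=\rho'/\rho$ is nonnegative and has a limit $\gamma_\infty\in(0,\frac12)$. We look for symmetric solutions with $z>1$. With $z=1+\zeta$ and $\zeta=e^{-\eta}$, the equations (\ref{eq:phiz}) become
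\begin{equation}\label{eq:phieta}
\ph'=\tanh\frac\eta2,\qquad \eta'=-\tanh\ph+\gamma(1+e^\eta).
\end{equation}
Their variations satisfy
\begin{equation}\label{eq:vareta}
\delta\ph'=\tfrac12\sech^2\tfrac\eta2\;\delta\eta,\qquad \delta\eta'=-\sech^2\ph\;\delta\ph+\gamma e^\eta\,\delta\eta .
\end{equation}
We call a solution of (\ref{eq:phieta}) on $[0,\infty)$ \emph{regular} if $\ph(0)=0$ and $\eta$ is bounded and nonnegative. Then $0\le\ph(s)\le s$. We shall use the weight $\varpi(s)=\exp(-\int_0^s\gamma e^\eta)$, which decays exponentially when $\eta$ is bounded.

The equation $\zeta'=(\tanh\ph-\gamma)\zeta-\gamma$ is linear in $\zeta$. For a continuous $\ph$ which tends to $+\infty$, its only bounded solution is
\[
\zeta[\ph](s)=\int_s^\infty\gamma(r)\exp\left(\int_s^r(\gamma-\tanh\ph)\right)dr .
\]
We define
\[
\cT_\gamma\ph(s)=\int_0^s\frac{1-\zeta[\ph]}{1+\zeta[\ph]}\,dr .
\]
This operator is nondecreasing in $\ph$ and nonincreasing in $\gamma$. A \emph{subsolution} for $\gamma$ is a continuous $\ph$ with $\ph\to+\infty$ and $\ph\le\cT_\gamma\ph$. It is then a subsolution for every smaller $\gamma$ as well.

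\subsection{Maximal solutions}

\begin{lemma}\label{lem:maximal}
Assume that $\gamma'>0$ and that $\gamma$ has a subsolution. Then there is a largest subsolution $\ph$. It is a fixed point of $\cT_\gamma$, and together with $\eta=-\log\zeta[\ph]$ it forms a regular solution. Along it there is a bounded solution of (\ref{eq:vareta}) with $\delta\ph>0$ on $(0,\infty)$ and $\delta\eta>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
We always have $\cT_\gamma\ph(s)\le s$. So the iterates of $\cT_\gamma$, started from the function $s$, decrease and stay above every subsolution. By dominated convergence their limit $\ph$ is a fixed point. Since $\ph\to\infty$, we have
\begin{equation}\label{eq:zetalim}
\zeta\to\frac{\gamma_\infty}{1-\gamma_\infty}<1,\qquad \ph'\to1-2\gamma_\infty>0,\qquad \zeta\ge\int_0^\infty\gamma(r)e^{-r}dr .
\end{equation}

For large $S$ consider the following equation for a small $\psi\in C_b([S,\infty))$:
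\[
\psi(s)=h+\int_S^s\left(\frac2{1+\zeta[\ph+\psi]}-\frac2{1+\zeta[\ph]}\right)dr .
\]
The derivative of $\zeta[\cdot]$ at $\ph$ is
\[
\psi\mapsto-\int_s^\infty\exp\left(\int_s^r(\gamma-\tanh\ph)\right)\zeta(r)\sech^2\ph(r)\,\psi(r)\,dr,
\]
and $\sech^2\ph$ decays exponentially. So the right hand side of the equation is $C^1$ in $\psi$, and its derivative at zero is a positive operator of norm less than $1$. The implicit function theorem gives solutions $\ph^h=\ph+\psi^h$ for small $h$. Differentiating at $h=0$ we get a bounded solution of (\ref{eq:vareta}) with $\delta\ph\ge1$ and $\delta\eta>0$ on $[S,\infty)$. We extend all these solutions to $[0,S]$ by the differential equations. On any interval where $\delta\ph>0$ the function $\varpi\,\delta\eta$ decreases, so $\delta\eta$ remains positive in backward time.

Suppose that $\delta\ph$ has a last zero $s_1>0$. Then $\delta\ph'(s_1)>0$. For small $h>0$ there is therefore an $s_h$ near $s_1$ with $\ph^h(s_h)=\ph(s_h)$ and $\ph^h>\ph$ on $(s_h,\infty)$. Let $\bar\ph$ be equal to $\ph$ on $[0,s_h]$ and to $\ph^h$ afterwards. On $[0,s_h]$ we have $\cT_\gamma\bar\ph\ge\cT_\gamma\ph=\bar\ph$, and afterwards $(\cT_\gamma\bar\ph)'=\bar\ph'$. So $\bar\ph$ is a subsolution, which contradicts the maximality of $\ph$. This proves the claims about the variation.

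It remains to show that $\eta\ge0$. The function $D=\ph'\delta\eta-\eta'\delta\ph$ satisfies
\[
(\varpi D)'=-\varpi\gamma'(1+e^\eta)\,\delta\ph<0\quad\text{for }s>0,
\]
and $\varpi D\to0$. So $D>0$, and at any zero of $\eta$ in $(0,\infty)$ we would have $\eta'<0$. Since $\eta>0$ for large $s$ by (\ref{eq:zetalim}), there are no such zeros.
\end{proof}

On regular solutions the nonlinearities of (\ref{eq:phieta}) are convex or concave. This gives a comparison principle.

\begin{lemma}\label{lem:convex}
Let $\gamma\le\tilde\gamma$ and $\gamma\not\equiv\tilde\gamma$. Suppose that $\gamma$ has a regular solution $(\ph,\eta)$ with a bounded variation such that $\delta\ph(0)=0$, $\delta\ph>0$ on $(0,\infty)$ and $\delta\eta\ge0$. Then $\tilde\gamma$ has no regular solution.
\end{lemma}

\begin{proof}
Let $(\tilde\ph,\tilde\eta)$ be one, and put $\Phi=\tilde\ph-\ph$ and $E=\tilde\eta-\eta$. Since $\tanh$ is concave on $[0,\infty)$ and the exponential is convex,
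\[
\Phi'\le\tfrac12\sech^2\tfrac\eta2\;E,\qquad E'\ge-\sech^2\ph\;\Phi+\gamma e^\eta E+(\tilde\gamma-\gamma).
\]
By (\ref{eq:vareta}), the function $W=\varpi(E\,\delta\ph-\Phi\,\delta\eta)$ satisfies $W'\ge\varpi(\tilde\gamma-\gamma)\delta\ph$. This contradicts $W(0)=W(\infty)=0$.
\end{proof}

Explicit solutions turn this into a practical test. Let $\gamma_*(s)=\frac13\tanh\frac s3$.

\begin{lemma}\label{lem:test}
If $\gamma(s)\le\frac{1-c}2\tanh(cs)$ for some $c\in(0,1)$, then $\gamma$ has a subsolution. If $\gamma\ge\gamma_*$ and $\gamma\not\equiv\gamma_*$, then $\gamma$ has no regular solution.
\end{lemma}

\begin{proof}
For $\gamma=\frac{1-c}2\tanh(cs)$ the function $\ph=cs$ is a fixed point of $\cT_\gamma$, with $\zeta=\frac{1-c}{1+c}$. For $c=\frac13$ we get $\gamma_*$ and $\eta=\log2$. In this case (\ref{eq:vareta}) has the solution $\delta\ph=\tanh\frac s3$, $\delta\eta=\frac34\sech^2\frac s3$, and Lemma \ref{lem:convex} applies.
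\end{proof}

\subsection{Monotone families}

Consider a family $\gamma_\nu$, $\nu\in(0,1)$, which is continuous in $(\nu,s)$ and satisfies:
\begin{description}
\item[A] each $\gamma_\nu$ is $C^1$ and $\gamma_\nu'>0$,
\item[B] for $s>0$ the value $\gamma_\nu(s)$ is strictly increasing in $\nu$,
\item[C] $\frac\nu2\tanh\frac{\nu s}4\le\gamma_\nu(s)\le\frac\nu2\tanh\frac{\nu s}2$.
\end{description}

\begin{theorem}\label{th:threshold}
There is a $\nu_*>0$ with $\frac49\le\nu_*^2<\frac89$ such that $\gamma_\nu$ has a subsolution if and only if $\nu\le\nu_*$. For $\nu<\nu_*$ the variation from Lemma \ref{lem:maximal} has $\delta\ph(0)>0$ and $\delta\eta(0)>0$.
\end{theorem}

\begin{proof}
By \textbf{B}, the values of $\nu$ which have a subsolution form an initial interval of $(0,1)$. Let $\nu_*$ be its supremum. By \textbf{C} and Lemma \ref{lem:test} we have $\nu_*\ge\frac23$. If $\nu^2\ge\frac89$, then the concavity of $\tanh$ gives
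\[
\gamma_\nu\ge\tfrac38\nu^2\tanh\tfrac s3\ge\gamma_*,
\]
and $\gamma_\nu(\infty)=\frac\nu2>\frac13$. So for such $\nu$ there is no regular solution, and hence no subsolution. For $\nu<\nu_*$, Lemma \ref{lem:convex} applied to $\gamma_\nu$ and $\gamma_{\tilde\nu}$ with $\nu<\tilde\nu<\nu_*$ shows that $\delta\ph(0)\ne0$.

It remains to treat $\nu=\nu_*$. Let $\nu_j\uparrow\nu_*$. By (\ref{eq:zetalim}), the functions $\eta_j\ge0$ of the maximal solutions are uniformly bounded. So a subsequence converges locally uniformly to a regular solution $(\ph,\eta)$ for $\nu_*$. In particular $\nu_*^2<\frac89$. If $\ph\to\infty$, then $\ph$ is a fixed point of $\cT_{\gamma_{\nu_*}}$ and we are done.

Otherwise the nondecreasing function $\ph$ has a finite limit. Since $\eta'$ is bounded, (\ref{eq:phieta}) then gives $\eta\to0$ and $\tanh\ph\to\nu_*$. The ratios $k_j=\delta\eta_j/\delta\ph_j$ are finite on $(0,\infty)$ and satisfy
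\[
k_j'=-\sech^2\ph_j+\gamma_{\nu_j}e^{\eta_j}k_j-\tfrac12\sech^2\tfrac{\eta_j}2\;k_j^2 .
\]
For large $j$ there are arbitrarily long intervals on which the coefficients are as close as we wish to those of the polynomial $-(1-\nu_*^2)+\frac12\nu_*k-\frac12k^2$. Its discriminant $\frac94\nu_*^2-2$ is negative. On these intervals $k_j'\le-c(1+k_j^2)$ with a fixed $c>0$. This is impossible on an interval longer than $\pi/c$.
\end{proof}

\section{Verification of assumptions}\label{sec:verif}

We return to (\ref{eq:LU}). We write $W^s_\eps$ and $W^u_\eps$ for the sets of points which tend to the origin as $t\to+\infty$ and as $t\to-\infty$. The eigenvalues at the origin are $\pm\lambda\pm\sqrt{\omega(\eps-\omega)}$. For $\eps<\omega+\lambda^2/\omega$ the origin is therefore hyperbolic, and both sets are two dimensional manifolds.

\subsection{Reduction to the planar system}

Since $B$ has trace zero, $K=x_2x_3-x_1x_4=-\det(u,v)$ is a first integral for every $\eps$. So $W^s_\eps$ and $W^u_\eps$ lie in $\Sigma=\{K=0\}$, which is a three dimensional manifold away from the origin. We say that they \emph{intersect transversally} at $x\ne0$ if
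\begin{equation}\label{eq:transv}
T_xW^u_\eps+T_xW^s_\eps=T_x\Sigma .
\end{equation}

\begin{remark}\label{rem:transv}
Condition (\ref{eq:transv}) says that $T_xW^u_\eps\cap T_xW^s_\eps$ is spanned by the vector field, so the sum is as large as it can be. The criterion used in \cite[Section 6]{CZ2} would give an isolated intersection point at which the sum is $\R^4$. This cannot happen, since the intersection contains an arc of an orbit. The theorem stated there thus has to be corrected to (\ref{eq:transv}). In this form it follows from Theorem \ref{th:p0} below, whose proof does not rely on \cite{CZ2}.
\end{remark}

On $\Sigma$ the vectors $u$ and $v$ are parallel. Substitution shows that every nonzero solution in $\Sigma$ has the form
\begin{equation}\label{eq:ansatz}
u=2^{1/4}\alpha\,\bw,\qquad v=2^{1/4}\beta\,\bw,\qquad \dot\bw=B\bw,\quad \bw\ne0,
\end{equation}
where $(\alpha,\beta)$ is a real solution of (\ref{eq:planar}) with
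\[
s=4\lambda t,\qquad \rho=|\bw|^2 .
\]
Conversely, (\ref{eq:ansatz}) always defines a solution of (\ref{eq:LU}). It tends to the origin if and only if $\rho^2R\to0$.

\begin{lemma}\label{lem:reduce}
Let $\eps<\omega+\lambda^2/\omega$, and let (\ref{eq:ansatz}) be a homoclinic orbit for which $\bw$ is not an eigenvector of $B$. The variations of $(\alpha,\beta)$ with $\sqrt\rho\,(\delta\alpha,\delta\beta)\to0$ as $s\to+\infty$ form a line, and so do those which decay in this way as $s\to-\infty$. The intersection is transversal if and only if these lines differ.
\end{lemma}

\begin{proof}
The planes $\{(\delta\alpha\,\bw,\delta\beta\,\bw)\}\subset T\Sigma$ are invariant under the linearised flow. They do not contain the vector field, because $B\bw$ is not parallel to $\bw$. The plane $TW^s_\eps$ contains the vector field and consists of the vectors which decay in forward time. So it meets our plane in a line, and is spanned by this line and the vector field. The same holds for $TW^u_\eps$.
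\end{proof}

\subsection{The coefficients}

For $\eps<\omega$ we put $\Omega=\sqrt{\omega(\omega-\eps)}$ and take $\bw=(\cos\Omega t,\frac\omega\Omega\sin\Omega t)$. Then
\begin{equation}\label{eq:rhoper}
\rho(s)=1+\frac{\eps}{\omega-\eps}\sin^2\frac{\Omega s}{4\lambda}.
\end{equation}
For $\eps\ne0$ this function satisfies the assumptions of Theorem \ref{th:periodic}. For $\eps<0$ it also satisfies those of Lemma \ref{lem:centre}.

For $\eps>\omega$ we put $\mu=\sqrt{\omega(\eps-\omega)}$ and $\nu=\mu/\lambda$. The eigenvalues of $B$ are $\pm\mu$, with eigenvectors $(\pm\mu,\omega)$. Up to scaling and a translation of time, a solution $\bw$ which is not an eigenvector is $(\cosh\mu t,\frac\omega\mu\sinh\mu t)$ or $(\frac\mu\omega\sinh\mu t,\cosh\mu t)$. Hence, with $k=\omega^2/\mu^2$ or $k=\mu^2/\omega^2$,
\begin{equation}\label{eq:rhohyp}
\rho=\cosh^2\frac{\nu s}4+k\sinh^2\frac{\nu s}4,\qquad \gamma=\frac\nu2F_k\left(\frac{\nu s}4\right),
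\end{equation}
where
\[
F_k(x)=\frac{(1+k)\tanh x}{1+k\tanh^2x}.
\]
For $x>0$ the value $F_k(x)$ increases with $k$. We denote by $\gamma_\nu$ the smaller of the two functions $\gamma$, which is the one with $k\le1$.

\begin{lemma}\label{lem:family}
The family $\gamma_\nu$, $\nu\in(0,1)$, satisfies \textbf{A}, \textbf{B} and \textbf{C}. Moreover:
\begin{enumerate}
\item if $\nu(5+k)\le4$, then $\nu\le\nu_*$,
\item if $\nu^2\ge\frac12$ and $\nu^2(1+k)\ge\frac89$, then $\nu>\nu_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\tanh x$ and $F=F_k(x)$, with $k\le1$. We have
\[
\frac{dF}{dx}=(1+k)\frac{(1-kT^2)(1-T^2)}{(1+kT^2)^2},\qquad 1-F^2=\frac{(1-k^2T^2)(1-T^2)}{(1+kT^2)^2}.
\]
This gives \textbf{A}. We also have $(1-kT^2)(1-T^2)\ge(1+kT^2)^2-(1+3k)T^2$ and $1+3k\le\frac98(1+k)^2$. Therefore
\begin{equation}\label{eq:Fprime}
(1+k)\left(1-\tfrac98F^2\right)\le\frac{dF}{dx}\le(1+k)(1-F^2).
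\end{equation}
The upper bound gives $F_k(x)\le\tanh((1+k)x)$. Together with $F_k\ge F_0$ this proves \textbf{C}.

For $\mu\le\omega$ the number $k$ increases with $\nu$, and \textbf{B} is clear. For $\mu\ge\omega$ it is proportional to $\nu^{-2}$, and
\[
\frac{\partial\log F_k}{\partial\log k}\le\frac k{1+k}\le\frac12 .
\]
So $\nu F_k(x)$ is nondecreasing in $\nu$ for fixed $x$. Since $F_k$ is strictly increasing in $x$, \textbf{B} follows.

If $\nu(5+k)\le4$, then $\gamma_\nu\le\frac\nu2\tanh((1-\nu)s)$, and the first part of Lemma \ref{lem:test} applies. Under the assumptions of the second claim, (\ref{eq:Fprime}) shows that the increasing function $G=3\gamma_\nu$ satisfies
\[
G'\ge\frac{3\nu^2(1+k)}8\left(1-\frac{G^2}{2\nu^2}\right)\ge\frac{1-G^2}3\quad\text{while }G\le1 .
\]
Hence $\gamma_\nu\ge\gamma_*$, and the limits at infinity differ. By Lemmas \ref{lem:test} and \ref{lem:maximal} there is no subsolution.
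\end{proof}

The next lemma shows that subsolutions account for all homoclinic orbits, whether symmetric or not.

\begin{lemma}\label{lem:necessary}
If $\eps>\omega$ and $W^u_\eps\cap W^s_\eps\neq\{0\}$, then $\nu<1$ and $\gamma_\nu$ has a subsolution.
\end{lemma}

\begin{proof}
Write a homoclinic orbit as (\ref{eq:ansatz}). If $\bw$ were an eigenvector, the orbit would lie in an invariant plane on which the vector field has constant divergence $\pm2\mu\ne0$. It would bound an invariant region of finite positive area, which is impossible. So we may assume (\ref{eq:rhohyp}).

The function $\rho H=P-\rho R$ tends to zero at both ends. By (\ref{eq:energy}) it increases for $s<0$ and decreases for $s>0$. Hence $P>\rho R>0$ on $\R$. After changing the sign of $(\alpha,\beta)$ and reflecting, if necessary, we have a positive solution with $z>1$ and $\ph(0)\le0$.

By (\ref{eq:planar}) the function $\beta e^{s/4}$ increases, while $\rho\ge\frac14e^{\nu s/2}$. Since $\rho\beta^2\to0$ as $s\to+\infty$, we must have $\nu<1$. Then $W^s_\eps$ is tangent to $\{u=0\}$ at the origin, so $\ph\to+\infty$. If $z-1$ were different from $\zeta[\ph]$, it would tend to $+\infty$, and $\ph'$ would tend to $-1$. Thus $z-1=\zeta[\ph]$, and on $[0,\infty)$
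\[
\ph=\ph(0)+\cT_\gamma\ph\le\cT_{\gamma_\nu}\ph,
\]
which completes the proof.
\end{proof}

\section{Application to the Lerman--Umanski\u{\i} system}\label{sec:appl}

We can now state the main results. Transversality is understood as in (\ref{eq:transv}).

\begin{theorem}\label{th:main}
For all $\lambda,\omega>0$ there is an $\eps_*$, with
\[
\omega+\frac{4\lambda^2}{9\omega}\le\eps_*<\omega+\frac{8\lambda^2}{9\omega},
\]
such that for every $\eps\in\R$ the following holds for (\ref{eq:LU}):
\begin{enumerate}
\item $W^u_\eps\cap W^s_\eps\ne\{0\}$ if and only if $\eps\le\eps_*$,
\item $W^u_\eps$ and $W^s_\eps$ have a transversal intersection if and only if $\eps<\eps_*$ and $\eps\ne0$.
\end{enumerate}
The lower bound on $\eps_*$ is attained for $\omega=\frac23\lambda$. For $\lambda=\omega=1$ we have $1.51<\eps_*<1.57$.
\end{theorem}

For the coefficients of \cite{CZ2} we can locate an intersection on the whole range $\eps<1$, where the origin is a saddle-focus.

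\begin{theorem}\label{th:p0}
Let $\lambda=\omega=1$ and $p_0=(2^{-1/4},0,2^{-1/4},0)$. For every $\eps<1$ with $\eps\ne0$ there is an $r_\eps>0$ such that $W^u_\eps$ and $W^s_\eps$ intersect transversally at $r_\eps p_0$. For $0<\eps<1$ we have $\|r_\eps p_0-p_0\|<0.3\,\eps$ in the Euclidean norm.
\end{theorem}

\subsection{The range of parameters}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\nu_*$ be given by Theorem \ref{th:threshold} and Lemma \ref{lem:family}. We put $\eps_*=\omega+\lambda^2\nu_*^2/\omega$ and go through the values of $\eps$.

\emph{The case $\eps=0$.} Here $\rho$ is constant. Both manifolds are given by $H=0$, so they coincide and no intersection is transversal.

\emph{The case $\eps<\omega$, $\eps\ne0$.} We apply Theorem \ref{th:periodic} to (\ref{eq:rhoper}), and then Lemma \ref{lem:reduce}.

\emph{The case $\eps=\omega$.} Consider $\bw=(c,1+c\,\omega t)$. For $c=0$ we have $\rho\equiv1$, and the solution $\ph=s$, $P=\frac12\sech s$ gives a homoclinic orbit in the invariant plane $x_1=x_3=0$. Near its initial point, $(\alpha(0),\beta(0),c)$ are coordinates on $\Sigma$. Take a vector tangent to both manifolds. Its components $\delta\alpha,\delta\beta$ decay at both ends, and $\delta\rho=2\omega t\,\delta c$. So $\delta(\rho H)\to0$ at both ends, and (\ref{eq:energy}) gives $\delta c\int_\R R\,ds=0$. Hence $\delta c=0$. The vector is thus tangent to the invariant plane, in which the stable manifold is one dimensional. So it is parallel to the vector field.

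\emph{The case $\omega<\eps\le\eps_*$.} We extend the maximal solution for $\gamma_\nu$ to $\R$ by the reflection. By (\ref{eq:phiz}) we have $\rho^2R\to0$, so we obtain a homoclinic orbit. For the variation of Lemma \ref{lem:maximal} the functions $\delta\ph$ and $\delta\eta$ are bounded on $[0,\infty)$, hence so are $\delta\alpha/\alpha$ and $\delta\beta/\beta$. This variation therefore spans the first line of Lemma \ref{lem:reduce}. At $s=0$ the two lines are spanned by $(\delta\ph(0),\delta\eta(0))$ and its reflection $(-\delta\ph(0),\delta\eta(0))$. For $\eps<\eps_*$ they differ, by Theorem \ref{th:threshold}.

\emph{The case $\eps>\eps_*$.} By Lemma \ref{lem:necessary} and Theorem \ref{th:threshold} there are no homoclinic orbits. Transversal intersections persist under small changes of $\eps$, since $\Sigma$ does not depend on $\eps$. So there is no transversal intersection at $\eps_*$ either.

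If $\omega=\frac23\lambda$, then $\gamma_{2/3}=\gamma_*$, and so $\nu_*=\frac23$ by \textbf{B} and Lemma \ref{lem:test}. If $\lambda=\omega=1$, then $k=\nu^2$ and $\eps=1+\nu^2$. Since
\[
0.72\,(5+0.72^2)<4,\qquad 0.57\cdot1.57>\tfrac89,
\]
Lemma \ref{lem:family} gives $1.5184\le\eps_*<1.57$.
\end{proof}

\subsection{The location of the intersection point}

\begin{proof}[Proof of Theorem \ref{th:p0}]
We use (\ref{eq:rhoper}), for which $\bw(0)=(1,0)$ and $\rho(0)=1$. A symmetric solution has $\alpha(0)=\beta(0)=(2z(0))^{-1/2}$. So the corresponding orbit passes through $z(0)^{-1/2}p_0$. For $\eps<0$ the claim now follows from Theorem \ref{th:periodic} and Lemmas \ref{lem:centre} and \ref{lem:reduce}.

Let $0<\eps<1$. Then $\rho=1+\eps y^2$, where $y=\Omega^{-1}\sin(\Omega s/4)$ and $\Omega<1$. For $s\ge0$ we have $|\rho'|\le\frac12\eps|y|$, and therefore
\begin{equation}\label{eq:rhoest}
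|\rho'|\le\frac{\eps s}8,\qquad |\rho'|\le\frac\rho4 .
\end{equation}
For $0\le s\le3$ we have $y\ge\frac s4(1-\frac{s^2}{96})$, which gives $y^2\ge s^2/24$.

\emph{Step 1: a symmetric homoclinic with $z<\frac32$.} Let $\mathcal X$ be the set of Lipschitz functions $\ph$ on $[0,\infty)$ with $\ph(0)=0$ and $\frac13\le\ph'\le2\max\rho$. It is convex, and compact for locally uniform convergence. For $\ph\in\mathcal X$ put $E(s,r)=\exp(-\int_s^r\tanh\ph)$ and define $z$ by
\[
\rho(s)z(s)=\int_s^\infty\rho(r)\tanh\ph(r)\,E(s,r)\,dr=\rho(s)+\int_s^\infty\rho'(r)E(s,r)\,dr .
\]
This $z$ solves the second equation of (\ref{eq:phiz}). The first integral is an average of $\rho$, so $\rho z\ge1$.

For $s\ge3$ we have $\tanh\ph\ge\tanh1>\frac34$, and (\ref{eq:rhoest}) gives
\[
z(s)-1<\int_s^\infty\tfrac14e^{(r-s)/4}e^{-3(r-s)/4}dr=\tfrac12 .
\]
For $s\le3$ we use $J(r)=4+r^2/6$. From $x\coth x\le1+x^2/3$ we get $J\tanh\frac r3-J'>r$ for $r>0$. Hence $-\partial_r(JE)>rE$, and $\int_s^\infty rE\,dr<J(s)$. By (\ref{eq:rhoest}),
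\[
\rho(z-1)<\frac\eps2+\frac{\eps s^2}{48}\le\frac{1+\eps y^2}2=\frac\rho2 .
\]
So $z<\frac32$ everywhere, and $1\le z(0)<1+\frac\eps2$.

It follows that the continuous map $\ph\mapsto\int_0^s(2/z-1)\,dr$ sends $\mathcal X$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, which by (\ref{eq:phiz}) gives a symmetric homoclinic. With $r_\eps=z(0)^{-1/2}$ we have
\[
\|r_\eps p_0-p_0\|\le2^{1/4}\,\frac\eps4<0.3\,\eps .
\]

\emph{Step 2: the slope $N^s$ is finite on $[0,\infty)$.} Take the stable variation with $\delta\ph>0$ for large $s$, and suppose that $\delta\ph$ has a last zero $s_1\ge0$. On $(s_1,\infty)$ put $T=\tanh\ph$ and $\kappa=T-N^s$. By (\ref{eq:phiz}) and (\ref{eq:ric}),
\[
z\,\delta\ph'=2\kappa\,\delta\ph,\qquad z\kappa'=(1-z)(1-T^2)+T\kappa-2\kappa^2 .
\]
Let $\bar\kappa=(1-T^2)/(4T)$ and $D=(\kappa-\bar\kappa)\delta\ph=\frac z2\delta\ph'-\bar\kappa\,\delta\ph$. Using $zT'=(2-z)(1-T^2)$ we compute
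\[
zD'=(T-2\bar\kappa)D+(3-2z)\frac{(1-T^2)(1+5T^2)}{8T^2}\,\delta\ph .
\]
The last term is positive. If $D\ge0$ at some point of $(s_1,\infty)$, then $D$ is positive afterwards, and eventually increasing. But $D\to0$ by the limit property. Hence $D<0$ on $(s_1,\infty)$.

On the other hand $\delta\ph'(s_1)>0$. If $s_1>0$, this gives $D(s_1)>0$. If $s_1=0$, then
\[
D(0+)=\frac{z(0)}2\,\delta\ph'(0)\left(1-\frac1{2(2-z(0))}\right)>0 .
\]
In both cases we have a contradiction.

\emph{Step 3: transversality.} By symmetry, $N^u$ is finite on $(-\infty,0]$. If the homoclinic were not transversal, then $N^u=N^s$ would be a solution of (\ref{eq:ric}) finite on $\R$. By Theorem \ref{th:periodic}, a positive homoclinic with this property is transversal. This contradiction and Lemma \ref{lem:reduce} finish the proof.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, T.M. Seara, \emph{Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results}, J. Differential Equations 253 (2012) 3304--3439.

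\bibitem{BG} M.-F. Bidaut-V\'eron, H. Giacomini, \emph{A new dynamical approach of Emden--Fowler equations and systems}, Adv. Differential Equations 15 (2010) 1033--1082.

\bibitem{CZ1} M.J. Capi\'nski, P. Zgliczy\'nski, \emph{Beyond the Melnikov method: a computer assisted approach}, J. Differential Equations 262 (2017) 365--417.

\bibitem{CZ2} M.J. Capi\'nski, P. Zgliczy\'nski, \emph{Beyond the Melnikov method II: multidimensional setting}, arXiv:1803.01587 (2018).

\bibitem{CES} V. Coti Zelati, I. Ekeland, \'E. S\'er\'e, \emph{A variational approach to homoclinic orbits in Hamiltonian systems}, Math. Ann. 288 (1990) 133--160.

\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975) 207--218.

\bibitem{Laz} V.F. Lazutkin, \emph{Splitting of separatrices for the Chirikov standard map}, J. Math. Sci. 128 (2005) 2687--2705; original manuscript 1984.

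\bibitem{LU} L.M. Lerman, Ia.L. Umanski\u{\i}, \emph{On the existence of separatrix loops in four-dimensional systems similar to the integrable Hamiltonian systems}, J. Appl. Math. Mech. 47 (1983) 335--340.

\bibitem{M} V.K. Melnikov, \emph{On the stability of the center for time periodic perturbations}, Trans. Moscow Math. Soc. 12 (1963) 1--57.

\bibitem{Sere} \'E. S\'er\'e, \emph{Looking for the Bernoulli shift}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993) 561--590.

\bibitem{Wig} S. Wiggins, \emph{Global bifurcations and chaos. Analytical methods}, Applied Mathematical Sciences 73, Springer-Verlag, New York, 1988.

\end{thebibliography}
\end{document}
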